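\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Extremals and optimal constants in higher rank]{Extremals and optimal constants for Stein--Weiss and Kunze--Stein inequalities on symmetric spaces of higher rank}
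\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X=G/K$ be a non-compact symmetric space of any rank whose root system has components of type $A$, $B$, $C$, $D$, $E_6$ or $E_7$, and let $p'$ and $q$ be integers. We prove that the $L^p$-$L^q$ norm of $(-\Delta-|\rho|^2+\zeta^2)^{-\sigma/2}$ can be computed on $K$-invariant functions, and that every extremal is $K$-invariant up to an isometry. For special linear groups the same holds with Stein--Weiss weights. At the critical exponent the optimal constant is the Euclidean one in an explicit range of $\zeta$, which reaches the bottom of the spectrum when $G$ is split or complex. We also show that the optimal constant in the Kunze--Stein inequality on $\X$ is the $L^{p'}$ norm of the ground spherical function. The proof replaces rearrangement, which is not available in higher rank, by Fourier majorants along abelian horospheres.
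\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $1<p<q<\infty$, $0\le\alpha<\frac n{p'}$, $0\le\beta<\frac nq$ and $\frac1p-\frac1q=\frac{\sigma-\alpha-\beta}{n}$. The inequality of Stein and Weiss \cite{SW58} reads
\begin{equation}\label{SWR}
\big\||\cdot|^{-\beta}(-\Delta)^{-\frac\sigma2}(|\cdot|^{-\alpha}f)\big\|_{L^q(\R^n)}\le C_{\R^n}\,\|f\|_{L^p(\R^n)},
\end{equation}
where we let $C_{\R^n}$ denote the optimal constant. In 1983, Lieb \cite{Lie83} proved that \eqref{SWR} has extremals and that they are radial. He computed $C_{\R^n}$ when $\alpha=\beta=0$ and $p=q'$, $p=2$ or $q=2$. His analysis starts from the Riesz rearrangement inequality, which reduces the problem to radial functions.

Let now $\X=G/K$ be a Riemannian symmetric space of non-compact type, of dimension $n$ and pseudo-dimension $\nu$. Let $|\rho|^2$ be the bottom of the spectrum of $-\Delta$, and let $|x|$ be the distance to the origin. For $\zeta\ge0$ and $\sigma>0$, with $\sigma<\nu$ if $\zeta=0$, put
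\[
R(\zeta,\sigma)=(-\Delta-|\rho|^2+\zeta^2)^{-\frac\sigma2},\qquad
T(\zeta,\sigma,\alpha,\beta)f=|\cdot|^{-\beta}R(\zeta,\sigma)(|\cdot|^{-\alpha}f).
\]
The $L^p$-$L^q$-boundedness of $R(\zeta,\sigma)$ was determined in \cite{Ank92,CGM93}. That of $T(\zeta,\sigma,\alpha,\beta)$ was studied by Kumar, Ruzhansky and Zhang \cite{KRZ23}. They combine kernel estimates with the Kunze--Stein phenomenon \cite{KS60,Cow78}. Both tools carry unspecified constants, and for this reason the optimal constant is left aside in \cite{KRZ23}. The present paper is about this constant and the functions that attain it.

Much is known in rank one. On real hyperbolic space one can use rearrangement and moving planes, and there is a large literature on symmetry and sharp constants; see \cite{MS08,LY19,LLW22,LT26}. In particular, Benguria, Frank and Loss \cite{BFL08} proved that on $\mathbb H^3$ the Sobolev inequality keeps its Euclidean constant when the whole spectral gap is subtracted. Kalaj \cite{Kal26} has recently shown that geodesic balls are isoperimetric in every rank one space, which makes Schwarz symmetrization available there. A perturbative symmetry result on complex hyperbolic space is in \cite{Li26}.

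These methods do not extend to irreducible spaces of higher rank. Such a space has no totally geodesic hypersurface, hence no reflection, and its $K$-invariant functions depend on several variables. Ground states can be obtained by concentration-compactness \cite{CMMT14}, but this gives no symmetry. The solution of the Cartan--Hadamard conjecture announced in \cite{OAI26} compares $\X$ with $\R^n$. It gives Euclidean bounds for $\zeta\ge|\rho|$, but it does not see the spectral gap or the shape of extremals. The sharp Young inequalities of Wu and Yang \cite{WY26} concern Young's exponents and not the Kunze--Stein range. To our knowledge, neither the $K$-invariance of extremals nor the optimal Kunze--Stein constant was known on an irreducible space of higher rank, for any of the exponents considered below.

\subsection{Statement of main results}
We work under three assumptions.
\begin{enumerate}[leftmargin=*,parsep=3pt]
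\item[(H)] Every irreducible component of the root system of $\X$ has type $A$, $B$, $C$, $D$, $E_6$ or $E_7$.
\item[(E)] The exponents $p'$ and $q$ are integers $\ge2$, not both equal to $2$.
\item[(W)] Either $\alpha=\beta=0$, or $\alpha,\beta\ge0$ and $G=\SL(d,\F)$ with $\F=\R$, $\mathbb C$ or $\mathbb H$.
\end{enumerate}
Assumption (H) places no restriction on the rank or on the multiplicities. It holds for all special linear groups, all real and complex orthogonal groups, the real and complex symplectic groups, all Hermitian spaces of tube type, and their products. An \emph{extremal} of a bounded operator $T:L^p\to L^q$ is a function $f\ne0$ with $\|Tf\|_q=\|T\|\,\|f\|_p$.

\begin{theorem}\label{thm1}
Assume \textup{(H)}, \textup{(E)} and \textup{(W)}, and let $T=T(\zeta,\sigma,\alpha,\beta)$.
\begin{enumerate}[leftmargin=*,parsep=3pt]
\item The norm $\|T\|_{L^p\to L^q}$, finite or not, is the supremum of $\|Tf\|_q/\|f\|_p$ over the non-negative $K$-invariant functions $f\ne0$.
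\item If this norm is finite, every extremal is a constant multiple of a positive function. This function is $K$-invariant if $\alpha+\beta>0$, and is a $G$-translate of a $K$-invariant function if $\alpha=\beta=0$.
\item Suppose that $\alpha<\frac n{p'}$, $\beta<\frac nq$ and $\frac1p-\frac1q<\frac{\sigma-\alpha-\beta}n$. If $\zeta=0$ and $2\in\{p,q\}$, suppose also that $\sigma<\frac\nu2$. Then the norm is finite and extremals exist.
\end{enumerate}
\end{theorem}

On the critical line, Theorem \ref{thm1} determines the constant. Let $m_\gamma$ be the multiplicity of the root $\gamma$, and set
\[
\zeta_0^2=\frac1{12}\sum_{\gamma\in\Sigma^+}m_\gamma\,\max\{m_\gamma-2,0\}\,|\gamma|^2 .
\]
Thus $\zeta_0=0$ when all multiplicities are at most $2$, for instance when $G$ is split or complex.

\begin{theorem}[Optimal Stein--Weiss constant]\label{thm2}
Assume \textup{(H)}, \textup{(E)} and \textup{(W)}. Let $\alpha<\frac n{p'}$, $\beta<\frac nq$, $\frac1p-\frac1q=\frac{\sigma-\alpha-\beta}n$ and $\zeta\ge\zeta_0$. Then
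\[
\|T(\zeta,\sigma,\alpha,\beta)\|_{L^p(\X)\to L^q(\X)}=C_{\R^n},
\]
and there is no extremal.
\end{theorem}

Our third result concerns the ground spherical function $\varphi_0$. Here both the constant and the extremals are explicit.

\begin{theorem}[Optimal Kunze--Stein constant]\label{thm3}
Assume \textup{(H)}, and let $p',q\ge3$ be integers. Then
\begin{equation}\label{KS}
\|f*\varphi_0\|_{L^q(\X)}\le\|\varphi_0\|_{L^{p'}(\X)}\,\|\varphi_0\|_{L^q(\X)}\,\|f\|_{L^p(\X)}.
\end{equation}
Equality holds if and only if $f$ is a constant multiple of a $G$-translate of $\varphi_0^{\,p'-1}$.
\end{theorem}

\begin{remark}
We do not settle the problem for all parameters. Assumption (E) is needed for the majorant inequality of Lemma \ref{powers}. Assumption (H) is needed for the existence of an abelian horosphere, and it excludes the types $BC$, $G_2$, $F_4$ and $E_8$. We expect Theorems \ref{thm1} and \ref{thm3} to hold without these two restrictions, but we do not prove this. We also do not prove that the $K$-invariant extremal in Theorem \ref{thm1} is unique.
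\end{remark}

\subsection{Strategy of proof}
Under (H), the space splits as $\X=V\times Y$. Here $V$ is a vector group of isometries, and $\tau(v,y)=(-v,y)$ is an isometry. The metric on $V$ is flat but depends anisotropically on $y$, so that no rearrangement on $V$ is adapted to all $y$ at once. The proof has three steps.
\begin{itemize}[leftmargin=*,parsep=3pt]
\item Along $V$, the heat kernel and $\varphi_0$ are mixtures of centered Gaussians. For special linear groups, so are the weights $|x|^{-\alpha}$. All of them therefore have positive Fourier transforms along $V$.
\item We construct a Fourier majorant of a given extremal, and show that it is again an extremal. The case of equality forces the given extremal to be even in $v$ about some center.
\item This holds for every conjugate of $V$. The resulting involutions generate a group that contains a maximal compact subgroup of $G$.
\end{itemize}

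The majorant inequality goes back to Hardy and Littlewood \cite{HL35}. So does the duality argument producing small majorants when $p'$ is even; see also \cite{Boa62,Bac73}. Our Lemma \ref{lower} is a variant for positive operators, which covers odd $p'$ as well. The idea of proving symmetry through the case of equality in the majorant inequality is due, on $\R^n$, to Lenzmann and Sok \cite{LS21}; see also \cite{BLS22}. The existence of extremals follows the method of Lieb \cite{Lie83}. The results of \cite{KRZ23} are not used.

\subsection{Applications}
We assume (H) throughout this subsection. The Poincar\'e--Sobolev inequality on $\X$ is known with an unspecified constant, see \cite{BP22,KRZ23}. Theorem \ref{thm2} with $p=2$, together with Lieb's value of $C_{\R^n}$, gives its sharp form.

\begin{corollary}[Sharp Poincar\'e--Sobolev inequality]
Suppose that all multiplicities are at most $2$. Let $q\ge3$ be an integer and $\sigma=n(1-\frac2q)$. Then, for all $u\in H^{\frac\sigma2,2}(\X)$,
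\[
\big\|(-\Delta-|\rho|^2)^{\frac\sigma4}u\big\|_{L^2(\X)}^2\ \ge\ 2^\sigma\pi^{\frac\sigma2}\,\frac{\Gamma(\frac{n+\sigma}2)}{\Gamma(\frac{n-\sigma}2)}\Big(\frac{\Gamma(\frac n2)}{\Gamma(n)}\Big)^{\frac\sigma n}\|u\|_{L^q(\X)}^2 .
\]
The constant is optimal and is not attained.
\end{corollary}

For $\X=\mathbb H^3$ and $q=6$, this is the theorem of \cite{BFL08}. The next corollary is Theorem \ref{thm1} with $p=2$.

\begin{corollary}[Symmetry of ground states]
Let $\zeta,\sigma>0$, and let $q\ge3$ be an integer with $1-\frac2q<\frac\sigma n$. Then the quotient $\|(-\Delta-|\rho|^2+\zeta^2)^{\frac\sigma4}u\|_2/\|u\|_q$ has minimizers. Each of them is invariant under the stabilizer in $G$ of some point of $\X$.
\end{corollary}

The following statement is the Kunze--Stein inequality in its usual form, for $f$ on $G/K$. We write $\mathcal F$ for the Helgason--Fourier transform, and give $K/M$ its invariant probability measure.

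\begin{corollary}[Sharp Kunze--Stein and restriction inequalities]
Let $p'\ge3$ be an integer. For all $f\in L^p(G/K)$, $g\in L^2(G)$ and $\lambda\in\fa$,
\[
\|f*g\|_{L^2(G)}\le\|\varphi_0\|_{p'}\|f\|_p\|g\|_{L^2(G)},\qquad
\|\mathcal Ff(\lambda,\cdot)\|_{L^2(K/M)}\le\|\varphi_0\|_{p'}\|f\|_p .
\]
The first constant is optimal, and so is the second when $\lambda=0$.
\end{corollary}

Indeed, by Herz's criterion \cite{Her70}, convolution by a non-negative bi-$K$-invariant function $k$ has norm $\int k\varphi_0$ on $L^2(G)$. For $f\ge0$, apply this to $k=f^**f$. The operator $g\mapsto f*g$ then has squared norm $\langle f*\varphi_0,f\rangle$. Moreover $\|\mathcal Ff(\lambda,\cdot)\|_2^2=\langle f*\varphi_\lambda,f\rangle$ and $|\varphi_\lambda|\le\varphi_0$. Both assertions now follow from Theorem \ref{thm3} with $q=p'$.

Finally, let $h_t$ be the heat kernel and $o$ the origin. Theorem \ref{thm3}, \eqref{heat1} and Fatou's lemma refine the large time estimate of \cite{CGM93} to an asymptotic formula.

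\begin{corollary}[Heat semigroup]
Let $p',q\ge3$ be integers. Then $\|e^{t\Delta}\|_{L^p\to L^q}\le h_t(o)\|\varphi_0\|_{p'}\|\varphi_0\|_q$ for all $t>0$, and the ratio of the two sides tends to $1$ as $t\to\infty$.
\end{corollary}

\section{Preliminaries}

Let $G$ be a connected semisimple Lie group with finite center and without compact factors, and let $K$ be a maximal compact subgroup. We write $\theta$ for the Cartan involution, $\fg=\fk\oplus\fp$ for the Cartan decomposition, and $\fa\subset\fp$ for a Cartan subspace. Let $\Sigma^+$ be a set of positive roots and $\rho=\frac12\sum_{\gamma\in\Sigma^+}m_\gamma\gamma$. Under (H) the root system is reduced, so that $\nu=\dim\fa+2|\Sigma^+|$. We use the Riemannian measure on $\X$, and the Haar measure on $G$ that corresponds to it when $K$ has mass one. General references are \cite{Hel00,AJ99}.

For $x\in\X$, define $A(x)\in\fa$ by $x\in N\exp A(x).o$, where $G=N(\exp\fa)K$ is the Iwasawa decomposition. Then
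\[
\varphi_0(x)=\int_Ke^{\langle\rho,A(\kappa x)\rangle}\,d\kappa,\qquad
\varphi_0(\exp H)\asymp e^{-\langle\rho,H\rangle}\prod_{\gamma\in\Sigma^+}(1+\langle\gamma,H\rangle)\quad(H\in\overline{\fa^+}).
\]
It follows that $\varphi_0\in L^s(\X)$ for $s>2$, and that
\begin{equation}\label{phi0}
\varphi_0(x)\gtrsim e^{-|\rho||x|},\qquad\int_{|x|\le r}\varphi_0(x)^2\,dx\lesssim(1+r)^\nu .
\end{equation}
For $K$-invariant $f$, the functional equation of spherical functions gives
\begin{equation}\label{rankone}
f*\varphi_0=\Big(\int_\X f\varphi_0\Big)\,\varphi_0 .
\end{equation}

The spherical inversion formula writes $h_t/h_t(o)$ as an average of the functions $\varphi_\lambda$. The averaging measure concentrates at $\lambda=0$ as $t\to\infty$. Hence
\begin{equation}\label{heat1}
0<h_t\le h_t(o)\,\varphi_0,\qquad\lim_{t\to\infty}h_t(x)/h_t(o)=\varphi_0(x).
\end{equation}
We also have $h_t(o)\asymp t^{-\frac\nu2}e^{-|\rho|^2t}$ for $t\ge1$. As on any Cartan--Hadamard manifold, $h_t(x)\le(4\pi t)^{-\frac n2}e^{-\frac{|x|^2}{4t}}$. If $1\le p\le2\le q\le\infty$ and $p<q$, then by \cite{CGM93}
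\begin{equation}\label{heat2}
\|e^{t\Delta}\|_{L^p\to L^q}\lesssim
\begin{cases}
t^{-\frac n2(\frac1p-\frac1q)}&\text{if }t\le1,\\
t^{-\frac\nu2}e^{-|\rho|^2t}&\text{if }t\ge1\text{ and }p<2<q,\\
t^{-\frac\nu4}e^{-|\rho|^2t}&\text{if }t\ge1\text{ and }2\in\{p,q\}.
\end{cases}
\end{equation}

The convolution kernel of $R(\zeta,\sigma)$ is
\begin{equation}\label{subord}
k_{\zeta,\sigma}=\frac1{\Gamma(\sigma/2)}\int_0^\infty t^{\frac\sigma2-1}e^{(|\rho|^2-\zeta^2)t}\,h_t\,dt .
\end{equation}
For $0<\varepsilon<1$, let $k^\varepsilon_{\zeta,\sigma}$ be the same integral over $[\varepsilon,1/\varepsilon]$. It belongs to $L^1\cap L^\infty$.

By a \emph{kernel} we shall mean one of the functions $h_t$, $k_{\zeta,\sigma}$, $k^\varepsilon_{\zeta,\sigma}$ and $\varphi_0$. A kernel is positive, continuous on $\X\setminus\{o\}$, and invariant under inversion on $G$. By the estimates above, it is $O(\varphi_0)$ outside any neighborhood of $o$. By a \emph{weight} we shall mean the constant $1$ or, when $G=\SL(d,\F)$, one of the functions $(\varepsilon+|x|^2)^{-a/2}$ with $\varepsilon\ge0$ and $a>0$.

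We now use (H). It says exactly that each component of the root system has a simple root with coefficient $1$ in the highest root. Choose one such root in each component; for $\SL(d,\F)$ take the first simple root. Let $H_0\in\fa$ take the value $1$ on the chosen roots and $0$ on the other simple roots. The eigenspaces of $\operatorname{ad}H_0$ give a grading
\[
\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1,\qquad\theta\fg_j=\fg_{-j}.
\]
The subalgebra generated by $\fg_{\pm1}$ is an ideal that meets every simple factor, so it equals $\fg$.

Put $V=\fg_1$, which is abelian. Let $L$ be the connected subgroup with Lie algebra $\fg_0$, and let $Y=L.o$. By the Iwasawa decomposition, $(v,y)\mapsto(\exp v).y$ is a diffeomorphism from $V\times Y$ onto $\X$. In these coordinates $V$ acts by translations, and $l\in L$ acts by $(v,y)\mapsto(\Ad(l)v,l.y)$.

The automorphism of $\fg$ equal to $(-1)^j$ on $\fg_j$ commutes with $\theta$. It induces the isometry $\tau(v,y)=(-v,y)$ of $\X$. Hence the maps
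\[
\tau_a(v,y)=(2a-v,y)\qquad(a\in V)
\]
are all isometries, and $V$ and $Y$ are orthogonal at every point. So the metric is the sum of a metric on $Y$ and a Euclidean metric on $V$ that depends on $y$. In particular $|(v,y)|\ge|y|$. The Riemannian measure has the form $dv\,dy$, where $dy$ denotes a smooth positive measure on $Y$, and
\begin{equation}\label{skew}
\Delta=\Delta_Y+\sum_{i,j}Q^{ij}(y)\,\partial_{v_i}\partial_{v_j}.
\end{equation}
Here $Q(y)$ is positive definite, and $\Delta_Y$ is the Laplacian of $Y$ weighted by the measure $dy$.

The following lemma turns evenness into $K$-invariance.

\begin{lemma}\label{group}
Let $1<p<\infty$ and $0\ne f\in L^p(\X)$.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item If $f\circ\kappa$ is $\tau$-invariant for every $\kappa\in K$, then $f$ is $K$-invariant.
\item If for every $g\in G$ there is $a\in V$ such that $f\circ g$ is $\tau_a$-invariant, then a $G$-translate of $f$ is $K$-invariant.
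\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the stabilizer of $f$ in the isometry group of $\X$. It is closed. It is also bounded, because $f\circ g$ tends weakly to $0$ as $g\to\infty$.

(i) Write $\fk=\fk_0\oplus\fk_1$, where $\fk_0=\fk\cap\fg_0$ and $\fk_1=\{v+\theta v:v\in V\}$. If $Z\in\fk_1$ and $\kappa=\exp Z$, then $\kappa\tau\kappa^{-1}\tau=\exp 2Z$ belongs to $S$. So the Lie algebra of $S$ contains $\fk_1+[\fk_1,\fk_1]$.

Let $Z\in\fk_0$ be orthogonal to $[\fk_1,\fk_1]$ for the Killing form. Then $[Z,\fk_1]\subset\fk_1$ is orthogonal to $\fk_1$, hence zero. Thus $Z$ commutes with $\fg_1$ and $\fg_{-1}$, and so $Z=0$. Therefore $\fk_1+[\fk_1,\fk_1]=\fk$. As $K$ is connected, $f$ is $K$-invariant.

(ii) The compact group $S$ fixes a point of $\X$. After translating $f$, we may assume that this point is $o$. For each $\kappa\in K$, some $\kappa\tau_a\kappa^{-1}$ belongs to $S$. It fixes $o$, which forces $a=0$. Now apply (i).
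\end{proof}

\section{Proof of the main theorems}

We consider operators of the form
\begin{equation}\label{T}
Tf=w_2\,\big((w_1f)*k\big),
\end{equation}
where $k$ is a kernel and $w_1,w_2$ are weights. The adjoint $T^*$ is obtained by exchanging $w_1$ and $w_2$. We call $T$ \emph{unweighted} if $w_1=w_2=1$, and \emph{weighted} otherwise. From now on, a hat denotes the Fourier transform in the variable $v$ only, with phase $e^{-2\pi i\langle\xi,v\rangle}$.

\subsection{Gaussian mixtures}
Let $\G$ be the set of functions on $V$ of the form
\[
u(v)=\int e^{-B(v)}\,d\omega(B),
\]
where $\omega$ is a finite positive measure on the cone of non-negative quadratic forms $B$. This set is closed under sums and products. Let $\G_+$ be the subset where $\omega$ can be taken non-zero and carried by positive definite forms. If $u\in\G_+$, then $\hat u$ is an integrable function and is strictly positive.

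\begin{lemma}\label{closure}
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item A continuous function that is a pointwise limit of a sequence in $\G$ belongs to $\G$.
\item For almost every $y\in Y$, every non-zero $u\in\G$ with $u\lesssim\varphi_0(\cdot,y)$ belongs to $\G_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u_j\to u$, with mixing measures $\omega_j$. Their masses $u_j(0)$ are bounded. For $e\in V$,
\[
\int\big(1-e^{-s^2B(e)}\big)\,d\omega_j(B)\longrightarrow u(0)-u(se),
\]
and the right side is small when $s$ is small. Letting $e$ run through a basis, we see that $(\omega_j)$ is tight. Any weak limit point represents $u$.

(ii) The function $e^{\langle\rho,A(x)\rangle}$ does not depend on $v$, and its $K$-average is $\varphi_0$. By \eqref{phi0},
\[
\int_{|x|\le r}\varphi_0(x)\,e^{\langle\rho,A(x)\rangle}\,dx=\int_{|x|\le r}\varphi_0(x)^2\,dx\lesssim(1+r)^\nu .
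\]
Let $Y_0\subset Y$ be compact and $R\ge2$. Since $\Ad(\exp v)$ is a polynomial in $v$, we have $|(v,y)|\lesssim\log R$ for $|v|\le R$ and $y\in Y_0$. Hence
\[
\int_{Y_0}\int_{|v|\le R}\varphi_0(v,y)\,dv\,dy\lesssim(\log R)^\nu .
\]
By Fatou's lemma, $\liminf_{R\to\infty}R^{-1}\int_{|v|\le R}\varphi_0(v,y)\,dv=0$ for almost every $y$.

On the other hand, suppose that the mixing measure of $u$ charges the degenerate forms. For each such form, integrate over the tube of radius one around a null line. This gives $\int_{|v|\le R}u\gtrsim R$ for large $R$, which is incompatible with $u\lesssim\varphi_0(\cdot,y)$.
\end{proof}

\begin{proposition}\label{mixture}
If $k$ is a kernel or a non-constant weight, then $k(\cdot,y)\in\G_+$ for almost every $y\in Y$.
\end{proposition}

\begin{proof}
We begin with the heat kernel. Let $(v_t,y_t)$ be the diffusion generated by $\Delta$ and started at $o$. By \eqref{skew}, $(y_t)$ is the diffusion generated by $\Delta_Y$. Conditionally on its path, $v_t$ is a centered Gaussian vector with covariance $2\int_0^tQ(y_s)\,ds$.

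Now condition on $y_t=y$. For almost every $y$, the function $h_t(\cdot,y)$ agrees almost everywhere with a mixture of centered Gaussian densities. Since $h_t$ is bounded, Fatou's lemma shows that this mixture is finite at $v=0$. So $h_t(\cdot,y)\in\G$ for almost every $y$, and then for every $y$ by Lemma \ref{closure}(i).

By \eqref{heat1}, \eqref{subord} and Lemma \ref{closure}(i), we have $k(\cdot,y)\in\G$ for every kernel $k$ and every $y\ne o$. Lemma \ref{closure}(ii) completes the proof for kernels.

Let now $G=\SL(d,\F)$. Realize $\X$ as the set of positive Hermitian matrices of determinant one. The determinant is the product of the $d$ eigenvalues, also when $\F=\mathbb H$. Then $|x|^2=c\tr(\log x)^2$ for some $c>0$. For $\mu>0$, differentiation in $\mu$ shows that
\[
(\log\mu)^2=\int_0^\infty\log\frac{(s+\mu)(s+\mu^{-1})}{(s+1)^2}\,\frac{ds}s .
\]
Sum over the eigenvalues of $x$, and use $\det x=1$ and the substitution $s\mapsto1/s$. This gives
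\[
|x|^2=2c\int_0^\infty\log\frac{\det(x+s)}{(1+s)^d}\,\frac{ds}s .
\]

The points of $Y$ are the block diagonal matrices $y=\operatorname{diag}(b,D)$ with $b>0$. The point $x=(v,y)$, with $v\in\F^{d-1}$, is
\[
x=\begin{pmatrix}b+v^*Dv&v^*D\\Dv&D\end{pmatrix}.
\]
The Schur complement formula gives
\[
\det(x+s)=\det(y+s)\,\big(1+B_s(v)\big),\qquad B_s(v)=\frac s{b+s}\,v^*D(D+s)^{-1}v .
\]
Each $B_s$ is a positive quadratic form, and
\[
e^{-t|x|^2}=e^{-t|y|^2}\exp\Big(-2ct\int_0^\infty\log\big(1+B_s(v)\big)\,\frac{ds}s\Big).
\]
For $\lambda>0$, the function $(1+B_s)^{-\lambda}=\Gamma(\lambda)^{-1}\int_0^\infty r^{\lambda-1}e^{-r}e^{-rB_s}\,dr$ belongs to $\G$. Riemann sums and Lemma \ref{closure}(i) show that $v\mapsto e^{-t|(v,y)|^2}$ belongs to $\G$. Finally,
\[
(\varepsilon+|x|^2)^{-\frac a2}=\frac1{\Gamma(a/2)}\sum_{j\in\mathbb Z}\int_{2^j}^{2^{j+1}}t^{\frac a2-1}e^{-t\varepsilon}e^{-t|x|^2}\,dt .
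\]
Each term is $O(\varphi_0)$ by \eqref{phi0}, so it belongs to $\G_+$ for almost every $y$. The sum is finite at $v=0$ when $y\ne o$, so it belongs to $\G_+$ as well.
\end{proof}

Let $k$ be a kernel and $z=l.o\in Y$, with $l\in L$. The integral kernel of $f\mapsto f*k$ between the points $(v,y)$ and $(v',z)$ is $k_{y,z}(v-v')$, where
\[
k_{y,z}(v)=k\big(\Ad(l)^{-1}v,\,l^{-1}y\big).
\]
By Proposition \ref{mixture}, $k_{y,z}\in\G_+$ for almost every $(y,z)$.

\subsection{Fourier majorants}
In this subsection all functions are real valued. Put $\psi_\varepsilon(v)=e^{-\pi\varepsilon|v|^2}$. For $u,U\in L^r(V)$, with $1\le r<\infty$, we write
\[
u\preceq U\qquad\text{if}\qquad|\widehat{\psi_\varepsilon u}(\xi)|\le\widehat{\psi_\varepsilon U}(\xi)\quad\text{for all $\xi$ and all $\varepsilon>0$}.
\]
Then $U$ is even. Note that $\widehat{\psi_\varepsilon u}=\hat u*\widehat{\psi_\varepsilon}$, and that $\widehat{\psi_\varepsilon}$ is a Gaussian approximate identity. So if $\hat U$ is a locally integrable function, then $u\preceq U$ holds exactly when $\hat u$ is such a function and $|\hat u|\le\hat U$. By the Hausdorff--Young inequality, this description always applies when $r\le2$.

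For $u,U\in L^r(\X)$, we write $u\preceq U$ if $u(\cdot,y)\preceq U(\cdot,y)$ for almost every $y$. Such pairs form a closed convex cone in $L^r(\X)\times L^r(\X)$, which is therefore weakly closed.

\begin{lemma}\label{powers}
Let $r\ge2$ be an integer, and let $u\preceq U$ in $L^r(V)$.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item We have $u^j\preceq U^j$ for all integers $1\le j\le r$, and $\int u^r\le\int U^r$.
\item If $\hat U$ is a function, then $\widehat{U^j}$ is at least the $j$-fold convolution $\hat U^{*j}$.
\item Suppose that $r\ge3$, that $\hat U$ is an almost everywhere positive function, and that $\int u^r=\int U^r$. Then $\hat u(\xi)=c\,e^{-2\pi i\langle\xi,a\rangle}\hat U(\xi)$ for some $a\in V$ and some constant $c$ with $|c|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $u_\varepsilon$ by $\widehat{u_\varepsilon}=\psi_\varepsilon\cdot\widehat{\psi_\varepsilon u}$, and define $U_\varepsilon$ in the same way. These are Schwartz functions. They converge to $u$ and $U$ in $L^r$, and $|\widehat{u_\varepsilon}|\le\widehat{U_\varepsilon}$. Since $\widehat{u_\varepsilon^j}=\widehat{u_\varepsilon}^{*j}$, assertion (i) holds for $u_\varepsilon$ and $U_\varepsilon$. It passes to the limit.

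If $\hat U$ is a function, then $\widehat{u_\varepsilon}\to\hat u$ and $\widehat{U_\varepsilon}\to\hat U$ almost everywhere along a sequence. Fatou's lemma gives (ii).

For (iii), write $\hat u=\chi\hat U$ with $|\chi|\le1$. Apply Fatou's lemma to the Fourier expression of $\int U_\varepsilon^r-\int u_\varepsilon^r$. We get
\[
0=\int U^r-\int u^r\ \ge\ \int_{\xi_1+\dots+\xi_r=0}\Big(1-\re\prod_{i=1}^r\chi(\xi_i)\Big)\prod_{i=1}^r\hat U(\xi_i).
\]
Thus $\prod_i\chi(\xi_i)=1$ almost everywhere on the domain of integration. In particular $|\chi|=1$.

Fix generic values of $\xi_3,\dots,\xi_{r-1}$; there are none to fix if $r=3$. We find that $\chi(\xi_1)\chi(\xi_2)$ is almost everywhere a function of $\xi_1+\xi_2$. Integrating against a suitable test function of $\xi_2$ shows that $\chi$ has a smooth representative. Differentiating in $\xi_1$ and in $\xi_2$ then shows that $\nabla\chi/\chi$ is constant.
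\end{proof}

\begin{lemma}\label{fourierT}
Let $T$ be as in \eqref{T}, and bounded from $L^r(\X)$ to $L^s(\X)$, where $1<r\le2\le s<\infty$. Let $f\preceq F$ in $L^r(\X)$. Then $\widehat{Tf}$ is a function, given almost everywhere by the absolutely convergent integral
\begin{align}
\widehat{Tf}(\xi,y)&=\int_Y\widehat{k_{y,z}}(\xi)\,\hat f(\xi,z)\,dz&&\text{if $T$ is unweighted},\label{F1}\\
\widehat{Tf}(\xi,y)&=\int_Y\int_V\Lambda(\xi,y;\eta,z)\,\hat f(\eta,z)\,d\eta\,dz&&\text{if $T$ is weighted}.\label{F2}
\end{align}
Here $\Lambda$ depends only on $T$ and is positive almost everywhere. The same formulas hold for $F$. In particular $Tf\preceq TF$.
\end{lemma}

\begin{proof}
Suppose that $T$ is unweighted. For a positive definite form $B$ and a Schwartz function $\phi$ on $V$,
\[
\iint e^{-B(v-v')}f(v',z)\,\hat\phi(v)\,dv'\,dv=\int\widehat{e^{-B}}(\xi)\,\hat f(\xi,z)\,\phi(\xi)\,d\xi .
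\]
Integrate this identity against the mixing measure of $k_{y,z}$, and then against $dz$. For almost every $y$, the left side converges absolutely, because $T|f|(\cdot,y)\in L^s(V)$.

When $f=F$ and $\phi$ is a centered Gaussian, the integrand on the right is non-negative. So in that case the right side converges absolutely too. It dominates the right side for $f$ and for any $\phi\in C_c^\infty$. Fubini's theorem now gives \eqref{F1}.

If $T$ is weighted, its integral kernel is $w_2(v,y)\,k_{y,z}(v-v')\,w_1(v',z)$. By Proposition \ref{mixture}, this is a mixture of Gaussians $e^{-B(v,v')}$ on $V\times V$. They are non-degenerate, since at least one weight belongs to $\G_+$. The same argument gives \eqref{F2}, where $\Lambda$ is the corresponding mixture of the positive functions $\widehat{e^{-B}}(\xi,-\eta)$.
\end{proof}

When $p=2$, a function $f$ has a majorant of the same norm, namely the inverse Fourier transform of $|\hat f|$. The next lemma is a substitute for general $p$. It allows us to increase $f$ pointwise before majorizing it, which is harmless for a positive operator.

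\begin{lemma}\label{lower}
Let $p'\ge2$ be an integer. Let $\mathcal C$ be the set of $h\in L^p(\X)$ for which there are $g,F\in L^p(\X)$ with
\[
h\le g,\qquad g\preceq F,\qquad\|F\|_p\le1 .
\]
Then the closure of $\mathcal C$ contains the unit ball of $L^p(\X)$.
\end{lemma}

\begin{proof}
The set $\mathcal C$ is convex and contains all non-positive functions of $L^p$. Suppose that the assertion fails. By the Hahn--Banach theorem, there is $\phi\in L^{p'}$ with $\|\phi\|_{p'}>1$ and $\langle h,\phi\rangle\le1$ for all $h\in\mathcal C$. Then $\phi\ge0$, and $\langle g,\phi\rangle\le\|F\|_p$ whenever $g\preceq F$.

In $L^p\times\R$, the convex cone $\{(F,\langle g,\phi\rangle):g\preceq F\}$ is therefore disjoint from the open convex cone $\{(F,t):t>\|F\|_p\}$. Separating them, we obtain $\Phi\in L^{p'}$ such that
\[
\|\Phi\|_{p'}\le1\qquad\text{and}\qquad\langle g,\phi\rangle\le\langle F,\Phi\rangle\quad\text{whenever }g\preceq F .
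\]
Every such $F$ is even in $v$, so we may replace $\Phi$ by its even part.

Let $E\subset Y$ have finite measure, and take
\[
g=\mathbf 1_E(y)\,\psi_\varepsilon(v)\cos\big(2\pi\langle\xi,v\rangle+\vartheta\big),\qquad
F=\mathbf 1_E(y)\,\psi_\varepsilon(v)\cos\big(2\pi\langle\xi,v\rangle\big).
\]
Then $g\preceq F$. Let $E$ vary, and let $(\varepsilon,\xi,\vartheta)$ run through a countable dense set. We conclude that $\phi\preceq\Phi$. Since $\phi\ge0$, Lemma \ref{powers}(i) gives $\|\phi\|_{p'}^{p'}=\int\phi^{p'}\le\int\Phi^{p'}\le1$. This is a contradiction.
\end{proof}

\subsection{Symmetry of extremals}

\begin{proposition}\label{symmetry}
Assume \textup{(H)} and \textup{(E)}. Let $T$ be as in \eqref{T}, and bounded from $L^p(\X)$ to $L^q(\X)$. Then every extremal is a constant multiple of a positive function $f$. If $T$ is weighted, $f$ is $K$-invariant. If $T$ is unweighted, a $G$-translate of $f$ is $K$-invariant.
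\end{proposition}

\begin{proof}
Let $C=\|T\|$, and let $f$ be an extremal with $\|f\|_p=1$. The integral kernel of $T$ is positive, so $f$ has constant phase. We may assume that $f\ge0$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
f=\Big(C^{-q}\,T^*\big((Tf)^{q-1}\big)\Big)^{p'-1},
\end{equation}
and it shows that $f>0$.

The function $(Tf)^{q-1}$ is an extremal of $T^*:L^{q'}\to L^{p'}$. By \eqref{EL}, its symmetry implies that of $f$. Replacing $T$ by $T^*$ if necessary, we may therefore assume that $q\ge3$. Put $u=Tf$.

\smallskip\noindent\emph{Step 1: there is a positive extremal $F$ with $f\preceq F$ and $\|F\|_p=1$.}
By Lemma \ref{lower}, there are $h_j\le g_j\preceq F_j$ with $h_j\to f$ in $L^p$ and $\|F_j\|_p\le1$. By Lemmas \ref{fourierT} and \ref{powers}(i),
\[
Tg_j\preceq TF_j\qquad\text{and}\qquad\int(Tg_j)^q\le\int(TF_j)^q\le C^q .
\]
Write $Tg_j=u+r_j+e_j$, where $r_j=T(g_j-h_j)\ge0$ and $e_j=T(h_j-f)\to0$ in $L^q$. Let $M_j=\|u+r_j\|_q$. The binomial formula and H\"older's inequality give
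\[
2M_j^q-(M_j+\|e_j\|_q)^q\le\int(Tg_j)^q\le C^q .
\]
Hence $\limsup M_j\le C$. Since $M_j^q\ge C^q+\|r_j\|_q^q$, it follows that $Tg_j\to u$ in $L^q$.

Let $F$ be a weak limit point of $(F_j)$, and put $U=TF$. Then $0\preceq F$, $\|F\|_p\le1$ and $u\preceq U$. Consequently
\[
C^q=\int u^q\le\int U^q\le C^q\|F\|_p^q\le C^q .
\]
So $F$ is an extremal of norm one, and
\begin{equation}\label{fibre}
\int_Vu(v,y)^q\,dv=\int_VU(v,y)^q\,dv\qquad\text{for almost every }y.
\end{equation}
Being an extremal, $F$ has constant sign. This sign is positive, since $0\preceq F$.

Both $f$ and $F$ satisfy \eqref{EL}. Start from $u\preceq U$, and apply Lemma \ref{powers}(i), then Lemma \ref{fourierT} for $T^*$, then Lemma \ref{powers}(i) again. We obtain $f\preceq F$.

\smallskip\noindent\emph{Step 2: $\hat U>0$ almost everywhere.}
If $T$ is weighted, this follows from \eqref{F2}. Suppose that $T$ is unweighted. Define
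\[
S=\Big\{\xi:\int_Y\hat F(\xi,z)\,dz>0\Big\},\qquad S_j=\{\xi:\mathbf 1_S^{*j}(\xi)>0\}.
\]
The set $S$ is symmetric and has positive measure. In what follows, we ignore null sets.

By \eqref{F1}, $\hat U>0$ on $S\times Y$. By Lemma \ref{powers}(ii), the Fourier transform of $U^{q-1}$ is positive on $S_{q-1}\times Y$. By \eqref{F1}, so is that of $T^*(U^{q-1})$. Equation \eqref{EL} for $F$ and Lemma \ref{powers}(ii) now give $\hat F>0$ on $S_J\times Y$, where $J=(q-1)(p'-1)\ge2$.

Thus $S\supset S_J$, and by iteration $S\supset S_{J^i}$ for all $i$. Since $S$ is symmetric, $S_2$ contains a ball centered at $0$. Hence $S_j$ contains any given ball when $j$ is large. It follows that $S$ has full measure, which proves the claim.

\smallskip\noindent\emph{Step 3: $f$ is even about some center.}
Fix a generic $y$. By \eqref{fibre}, Step 2 and Lemma \ref{powers}(iii),
\[
\hat u(\xi,y)=\chi(\xi)\,\hat U(\xi,y),\qquad\chi(\xi)=c\,e^{-2\pi i\langle\xi,a\rangle},\quad|c|=1 .
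\]
If $T$ is unweighted, \eqref{F1} gives, for almost every $\xi$,
\[
\int_Y\widehat{k_{y,z}}(\xi)\,\Big(\hat F(\xi,z)-\overline{\chi(\xi)}\,\hat f(\xi,z)\Big)\,dz=0 .
\]
Here $\widehat{k_{y,z}}>0$ and $|\hat f|\le\hat F$. Therefore $\hat f(\xi,z)=\chi(\xi)\hat F(\xi,z)$ almost everywhere, that is, $f(v,z)=cF(v-a,z)$. As $F$ is even in $v$, the function $f$ is $\tau_a$-invariant.

If $T$ is weighted, fix also a generic $\xi$ and argue in the same way with \eqref{F2}. We find that $\hat f$ is a constant multiple of $\hat F$. So $f$ is $\tau$-invariant.

\smallskip\noindent\emph{Step 4: conclusion.}
The function $f\circ g$ is again an extremal for every $g\in K$, and for every $g\in G$ if $T$ is unweighted. Apply Step 3 to these functions, and conclude by Lemma \ref{group}.
\end{proof}

\subsection{Existence of extremals and proof of Theorems \ref{thm1} and \ref{thm3}}
We call an operator \eqref{T} \emph{regular} if $k$ is one of $h_t$ and $k^\varepsilon_{\zeta,\sigma}$, and both weights are bounded.

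\begin{lemma}\label{existence}
Let $1<p\le2\le q<\infty$ with $p<q$. Let $T$ be as in \eqref{T}. Suppose that $T$ is a limit in the $L^p$-$L^q$ norm of regular operators, which are all weighted or all unweighted. Then $T$ has an extremal.
\end{lemma}

\begin{proof}
Let $P$ be convolution by a function in $L^1\cap L^\infty$. It is bounded from $L^p$ to $L^s$ for all $p\le s\le\infty$. If $f_i\to f$ weakly in $L^p$, then $Pf_i\to Pf$ pointwise and boundedly, hence in $L^q_{\mathrm{loc}}$. The same holds with $(q',p')$ in place of $(p,q)$.

Non-constant weights tend to $0$ at infinity. So a regular operator with $w_2\ne1$ is compact. By duality, the same is true if $w_1\ne1$. In the weighted case $T$ is therefore compact, and it attains its norm.

In the unweighted case, let $C=\|T\|$, and let $f_i\ge0$ be a maximizing sequence with $\|f_i\|_p=1$. Choose a regular $P$ with $\|T-P\|\le C/2$. Then $\|Pf_i\|_q\ge C/3$ for large $i$. As $\|Pf_i\|_p$ is bounded, $\|Pf_i\|_\infty$ is bounded below. After translating the $f_i$ and passing to a subsequence, we may assume that $f_i$ converges weakly to some $f\ne0$. Then $Tf_i\to Tf$ in $L^q_{\mathrm{loc}}$.

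Put $g_i=(Tf_i/\|Tf_i\|_q)^{q-1}$. Along a subsequence, $g_i$ converges weakly in $L^{q'}$, so that $T^*g_i$ converges in $L^{p'}_{\mathrm{loc}}$. We have $\langle f_i,T^*g_i\rangle\to C$ and $\|T^*g_i\|_{p'}\le C$. By the uniform convexity of $L^p$,
\[
f_i-\big(T^*g_i/\|T^*g_i\|_{p'}\big)^{p'-1}\longrightarrow0\quad\text{in }L^p .
\]
Hence, along a further subsequence, $f_i\to f$ and $Tf_i\to Tf$ almost everywhere.

Let $s=\|f\|_p^p\in(0,1]$. The Brezis--Lieb lemma \cite{BL83}, applied to both sequences, gives
\[
C^q\le\|Tf\|_q^q+C^q(1-s)^{q/p}\le C^q\big(s^{q/p}+(1-s)^{q/p}\big).
\]
Since $q>p$, we must have $s=1$, and $f$ is an extremal.
\end{proof}

By Lemma \ref{existence} and Proposition \ref{symmetry}, every regular operator attains its norm at a positive $K$-invariant function.

\begin{proof}[Proof of Theorem \ref{thm1}]
Assertion (2) is contained in Proposition \ref{symmetry}.

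Let $T_\varepsilon$ be the regular operator with kernel $k^\varepsilon_{\zeta,\sigma}$ and weights $(\varepsilon+|x|^2)^{-\alpha/2}$ and $(\varepsilon+|x|^2)^{-\beta/2}$. For $f\ge0$, the functions $T_\varepsilon f$ increase to $Tf$ as $\varepsilon\downarrow0$. Hence $\|T\|=\sup_\varepsilon\|T_\varepsilon\|$. Each norm $\|T_\varepsilon\|$ is attained at a positive $K$-invariant function $f_\varepsilon$, and $T_\varepsilon f_\varepsilon\le Tf_\varepsilon$. This proves (1).

For (3), choose $r_1$ and $r_2$ such that
\[
\frac\alpha n<\frac1{r_1}<\frac1{p'},\qquad\frac\beta n<\frac1{r_2}<\frac1q,\qquad\frac1p-\frac1q+\frac1{r_1}+\frac1{r_2}<\frac\sigma n .
\]
The two weights of $T_\varepsilon$ converge to those of $T$, in $L^{r_1}+L^\infty$ and in $L^{r_2}+L^\infty$ respectively. By \eqref{heat2} and \eqref{subord}, convolution by $k^\varepsilon_{\zeta,\sigma}$ converges to $R(\zeta,\sigma)$ in the $L^{\tilde p}$-$L^{\tilde q}$ norm whenever
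\[
\tfrac1{\tilde p}\in\big\{\tfrac1p,\ \tfrac1p+\tfrac1{r_1}\big\}\qquad\text{and}\qquad\tfrac1{\tilde q}\in\big\{\tfrac1q,\ \tfrac1q-\tfrac1{r_2}\big\}.
\]
By H\"older's inequality, $T_\varepsilon\to T$ in the $L^p$-$L^q$ norm. Lemma \ref{existence} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $f\ge0$ be $K$-invariant. By \eqref{heat1}, \eqref{rankone} and H\"older's inequality,
\begin{equation}\label{heatKS}
\|f*h_t\|_q\le h_t(o)\,\|\varphi_0\|_{p'}\|\varphi_0\|_q\|f\|_p .
\end{equation}
The operator $e^{t\Delta}$ is regular, so \eqref{heatKS} holds for every $f\in L^p(\X)$. Apply it to $|f|$, divide by $h_t(o)$ and let $t\to\infty$. By \eqref{heat1} and Fatou's lemma, we obtain \eqref{KS}.

By \eqref{rankone}, a $K$-invariant function gives equality in \eqref{KS} exactly when it is a multiple of $\varphi_0^{\,p'-1}$. So the constant in \eqref{KS} is the norm of $f\mapsto f*\varphi_0$. Proposition \ref{symmetry}, with $k=\varphi_0$, shows that every extremal is a translate of a $K$-invariant one.
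\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem \ref{thm2}]
The assumptions imply $\sigma<n$. If $\zeta=0$, then all multiplicities are at most $2$, so that $\sigma<n\le\nu$. Thus $T=T(\zeta,\sigma,\alpha,\beta)$ is defined. By Theorem \ref{thm1}, it suffices to consider non-negative $K$-invariant functions.

Identify $\X$ with $\fp\simeq\R^n$ by the exponential map. Then $|x|$ is the Euclidean norm. The Riemannian measure has a smooth $K$-invariant density $\mathcal J$ with respect to Lebesgue measure, given on $\fa$ by
\[
\mathcal J(H)=\prod_{\gamma\in\Sigma^+}\Big(\frac{\sinh\langle\gamma,H\rangle}{\langle\gamma,H\rangle}\Big)^{m_\gamma}.
\]
Note that $\mathcal J>1$ away from the origin.

Let $\delta=\prod_{\gamma\in\Sigma^+}(\sinh\langle\gamma,H\rangle)^{m_\gamma}$. For a reduced root system, the radial part of $\Delta$ satisfies
\[
\delta^{\frac12}\,(\Delta+|\rho|^2)\,\delta^{-\frac12}=\Delta_\fa-\sum_{\gamma\in\Sigma^+}\frac{m_\gamma(m_\gamma-2)\,|\gamma|^2}{4\sinh^2\langle\gamma,H\rangle}\,;
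\]
see \cite[Part I, Theorem 2.1.1]{HS94}. By scaling, the same formula holds for the Euclidean Laplacian $\Delta_\fp$, with $\sinh s$ replaced by $s$ and without the term $|\rho|^2$. Hence, for $K$-invariant $f\in C_c^\infty$,
\[
\mathcal J^{\frac12}(\Delta+|\rho|^2)f=(\Delta_\fp+\Omega)(\mathcal J^{\frac12}f),
\]
where $\Omega$ is the $K$-invariant function given on $\fa$ by
\[
\Omega(H)=\sum_{\gamma\in\Sigma^+}\frac{m_\gamma(m_\gamma-2)\,|\gamma|^2}4\Big(\frac1{\langle\gamma,H\rangle^2}-\frac1{\sinh^2\langle\gamma,H\rangle}\Big).
\]
Since $0<s^{-2}-\sinh^{-2}s\le\frac13$, the function $\Omega$ is bounded, and $\Omega\le\zeta_0^2\le\zeta^2$.

The map $f\mapsto\mathcal J^{1/2}f$ is unitary between the $K$-invariant subspaces of $L^2(\X)$ and $L^2(\fp)$. It preserves the $K$-invariant test functions, which form a core for both operators. So it conjugates the two semigroups. Put $M=\zeta^2+\sup|\Omega|$. For $K$-invariant $f\ge0$, the Trotter product formula gives
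\[
e^{-Mt}e^{t\Delta_\fp}(\mathcal J^{\frac12}f)\ \le\ \mathcal J^{\frac12}\,e^{t(\Delta+|\rho|^2-\zeta^2)}f\ \le\ e^{t\Delta_\fp}(\mathcal J^{\frac12}f).
\]
These bounds extend to all measurable $K$-invariant $f\ge0$ by monotone convergence.

For $\mu\ge0$, let $E_\mu=|\cdot|^{-\beta}(\mu-\Delta_\fp)^{-\frac\sigma2}|\cdot|^{-\alpha}$. Thus $E_0$ is the operator in \eqref{SWR}. Put $\tilde f=\mathcal J^{1/p}f$, so that $\|\tilde f\|_{L^p(\fp)}=\|f\|_{L^p(\X)}$. Integrating in $t$ as in \eqref{subord}, we obtain
\begin{equation}\label{sandwich}
\mathcal J^{\frac1q-\frac12}E_M\big(\mathcal J^{\frac12-\frac1p}\tilde f\big)\ \le\ \mathcal J^{\frac1q}\,Tf\ \le\ \mathcal J^{\frac1q-\frac12}E_0\big(\mathcal J^{\frac12-\frac1p}\tilde f\big).
\end{equation}
The exponents $\frac1q-\frac12$ and $\frac12-\frac1p$ are non-positive, and at least one of them is negative. The upper bound therefore gives
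\begin{equation}\label{strict}
\|Tf\|_{L^q(\X)}<C_{\R^n}\|f\|_{L^p(\X)}
\end{equation}
for every non-zero $K$-invariant $f\ge0$ in $L^p(\X)$. By Theorem \ref{thm1}(1), $\|T\|\le C_{\R^n}$.

For the converse, let $\phi\ge0$ be a radial function in $L^p(\fp)$, and take $\tilde f=\lambda^{n/p}\phi(\lambda\,\cdot)$. Rescale the lower bound in \eqref{sandwich}, using $\frac1p-\frac1q=\frac{\sigma-\alpha-\beta}n$. This replaces $M$ by $M/\lambda^2$ and $\mathcal J$ by $\mathcal J(\cdot/\lambda)$. Letting $\lambda\to\infty$, we get $\|E_0\phi\|_q\le\|T\|\,\|\phi\|_p$ by monotone convergence. Since $\alpha,\beta\ge0$, the constant $C_{\R^n}$ is attained at a radial function $\phi\ge0$ \cite{Lie83}. Hence $\|T\|=C_{\R^n}$.

If there were an extremal, then by Theorem \ref{thm1}(2) there would be a positive $K$-invariant one. This contradicts \eqref{strict}.
\end{proof}

\end{document}
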